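\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[title]{appendix}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}

\begin{document}

\title{Gradient estimates and global solutions without radial symmetry for quasilinear elliptic systems with gradient terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the system
$$
\Delta_p u=v^m|\nabla u|^\alpha,\qquad \Delta_p v=v^\beta|\nabla u|^q,\qquad v>0,
$$
where $p>1$, $m,q>0$ and $\alpha,\beta\geq0$, with no assumption of symmetry or growth. Let $\delta=(p-1-\alpha)(p-1-\beta)-mq$. For $\alpha\leq p$, $\beta<p-1$ and $\delta<0$ we prove a universal estimate for $\nabla u$ in arbitrary domains. Next, for $\beta<p-1$ and $\min\{\alpha,q\}\leq p$, we show that non-constant positive solutions in $\R^N$ exist if and only if $\delta\geq0$, which is the criterion known for radial solutions. Finally, we show that this criterion can fail when $\beta\geq p-1$. For $0\leq\alpha\leq p-1$ the existence question is settled for all values of the other exponents: such solutions exist if and only if either $\delta\geq0$, or $\alpha>0$ and $\beta\geq p-1$.
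\end{abstract}

\section{Introduction and the main results}

This paper deals with solutions, not assumed to be symmetric, of the system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
\Delta_p u&=v^m|\nabla u|^\alpha&&\quad\mbox{in }\Omega,\\
\Delta_p v&=v^\beta|\nabla u|^q&&\quad\mbox{in }\Omega.
\end{aligned}
\right.
\end{equation}
Here $\Delta_pu={\rm div}(|\nabla u|^{p-2}\nabla u)$, the set $\Omega\subset\R^N$ $(N\geq2)$ is open, and
$$
1<p<\infty,\qquad m,q>0,\qquad \alpha,\beta\geq0.
$$
We set
$$
\delta:=(p-1-\alpha)(p-1-\beta)-mq.
$$

The case $p=q=2$, $m=1$, $\alpha=\beta=0$ goes back to D\'iaz, Lazzo and Schmidt \cite{DLS}. It describes a steady unidirectional flow of a viscous, heat conducting fluid with speed $u$ and temperature $-v$. Radial solutions for more general nonlinearities were studied by Singh \cite{Si} and by Filippucci and Vinti \cite{FV}. Ghergu, Giacomoni and Singh \cite{GGS} treated \eqref{sys} under the conditions $\beta\leq m$ and $\delta\neq0$. They classified the positive radial solutions in a ball. They also proved \cite[Theorem 1.2]{GGS} that positive radial solutions in $\R^N$, non-constant near the origin, exist exactly when $\alpha<p-1$ and $\delta>0$. The radial theory has since been extended to blow-up rates \cite{BGW} and to weights and general nonlinearities \cite{D25,DK}; the criterion of \cite{D25} includes the case $\delta=0$.

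The only result on non-radial solutions that we know is the recent one of Devine \cite{D26}. He treats semilinear inequalities with convex nonlinearities by means of spherical averages. For \eqref{sys}, his theorem shows that the radial criterion holds for all positive solutions if $p=2$, $\alpha=\beta=0$ and $m,q\geq1$. For quasilinear systems with pure powers and no gradient terms, Keller--Osserman estimates without symmetry are due to Bidaut-V\'eron, Garc\'ia-Huidobro and Yarur \cite{BGY}. A new difficulty appears in \eqref{sys} when $\alpha>0$. The right-hand sides are then products, and $v$ and $|\nabla u|$ may be large on disjoint sets. We shall see that this can change the answer.

By a {\it solution} of \eqref{sys} we mean a pair $(u,v)$ such that:
\begin{itemize}
\item $u,v\in C^1(\Omega)$ and $v>0$;
\item both equations hold in the weak sense, with $|\nabla u|^0=1$.
\end{itemize}
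A solution is {\it positive} if also $u>0$, {\it non-constant} if $u$ and $v$ are not both constant, and {\it global} if $\Omega=\R^N$. When $\delta<0$ we write
\begin{equation}\label{ab}
a=\frac{mp+p-1-\beta}{|\delta|},\qquad b=\frac{q+p(p-1-\alpha)}{|\delta|}.
\end{equation}

Our first result is a universal gradient estimate.

\begin{theorem}\label{thm1}
Assume $\beta<p-1$ and $\delta<0$, and suppose that $\alpha\leq p$ or $a>1$. There exists $C=C(N,p,m,q,\alpha,\beta)$ such that every solution of \eqref{sys} in an open set $\Omega\neq\R^N$ satisfies
\begin{equation}\label{est}
|\nabla u(x)|\leq C\,{\rm dist}(x,\partial\Omega)^{-a}\quad\mbox{for all }x\in\Omega.
\end{equation}
\end{theorem}

The rate in \eqref{est} is attained whenever $b>0$, and so whenever $\alpha\leq p-1$. Indeed, there is then a solution in $\{x_1>0\}$ with $\nabla u=-c_1x_1^{-a}e_1$ and $v=c_2x_1^{-b}$. No such bound holds for $v$ if $\alpha>0$, since constants are solutions. The condition $a<1$ reads
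$$
mq>mp+(p-\alpha)(p-1-\beta).
$$
It is the condition found in \cite[Theorem 1.1]{GGS} for $u$ to stay bounded along radial blow-up solutions. In the range of Theorem \ref{thm1} it makes $u$ bounded for every solution in a ball.

We turn to global solutions. For $\beta<p-1$ the radial criterion holds without symmetry.

\begin{theorem}\label{thm2}
Assume $\beta<p-1$ and $\min\{\alpha,q\}\leq p$. Then \eqref{sys} has a non-constant global positive solution if and only if $\delta\geq0$.
\end{theorem}

For $\beta\geq p-1$ the situation is different.

\begin{theorem}\label{thm3}
Assume $\beta\geq p-1$ and $\delta<0$.
\begin{enumerate}
\item[(i)] If $\alpha=0$, then \eqref{sys} has no global positive solution.
\item[(ii)] If $\alpha>0$, then \eqref{sys} has a non-constant global solution which depends only on $x_1$. It can be chosen positive if $\alpha<m+p$.
\end{enumerate}
\end{theorem}

For example, the system $\Delta u=v|\nabla u|$, $\Delta v=v|\nabla u|^2$ has non-constant global positive solutions, although the radial criterion of \cite{GGS} is violated. The solutions in (ii) resemble the phase separation profiles of \cite{BLWZ,Dem}: $v$ is large at one end of the line and $|\nabla u|$ is largest at the other.

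If $\alpha\leq p-1\leq\beta$, then $\delta<0$. Hence Theorems \ref{thm2} and \ref{thm3} give the following classification.

\begin{cor}\label{coro}
Assume that $0\leq\alpha\leq p-1$, or that $\alpha\leq p$ and $\delta<0$. Then \eqref{sys} has a non-constant global positive solution if and only if
$$
\mbox{either}\quad\delta\geq0,\qquad\mbox{or}\quad\alpha>0\ \mbox{ and }\ \beta\geq p-1.
$$
\end{cor}

For $\alpha>p-1$ our results are not complete. We do not decide whether non-constant global positive solutions exist when $\beta<p-1$ and $\min\{\alpha,q\}>p$, nor when $\beta\geq p-1$ and either $\delta\geq0$ or $\alpha\geq m+p$.

The nonexistence proofs use rescaling at well chosen points, in the spirit of \cite{PQS}. As for strongly competing systems \cite{NTTV}, the limits may be segregated, here in the sense that $v\nabla u=0$. We have no monotonicity formula, and rely instead on two facts. The first is a Harnack inequality for $v$ whose error term involves only an integral oscillation of $u$ (Lemma \ref{harnack}). The second is that a large oscillation of $u$ forces $v$ to vanish somewhere (Lemma \ref{core}).

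Sections 2--4 are devoted to the three theorems. The known results that we use are stated in Appendix A.

\section{Proof of Theorem \ref{thm1}}

Throughout the paper we write
$$
s=p-1,\qquad\theta=\alpha-p+1,\qquad\tau=p-1-\beta.
$$
The letters $C,c$ denote positive constants that may depend on $N$, on the exponents and on the constants in the hypotheses at hand. If $\delta<0$, then
\begin{equation}\label{rel}
mb+\theta a=1,\qquad qa-\tau b=p.
\end{equation}
Given a solution, a point $x$ and $r,\lambda,\mu>0$, the rescaled functions
$$
\widetilde u(y)=\frac{u(x+ry)-{\rm const}}{r\lambda},\qquad\widetilde v(y)=\frac{v(x+ry)}{\mu}
$$
satisfy
\begin{equation}\label{PQ}
\Delta_p\widetilde u=P\,\widetilde v^m|\nabla\widetilde u|^\alpha,\quad
\Delta_p\widetilde v=Q\,\widetilde v^\beta|\nabla\widetilde u|^q,\qquad
P=r\lambda^\theta\mu^m,\quad Q=r^p\lambda^q\mu^{-\tau}.
\end{equation}
We call $\lambda=r^{-a}$, $\mu=r^{-b}$ the {\it natural scaling}; it gives $P=Q=1$.

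We measure the size of a solution on a ball by
$$
\omega(x,r)=\min_{t\in\R}\Big(\fint_{B_r(x)}|u-t|^s\Big)^{1/s},\qquad U(x,r)=\frac{\omega(x,r)}r,\qquad V(x,r)=\sup_{B_r(x)}v,
$$
and we set
$$
\Pi(x,r)=r\,U(x,r)^\theta\,V(x,r)^m\quad\mbox{when }\theta>0.
$$
A subscript $k$ or $f$ means that these quantities are computed for $(u_k,v_k)$ or for $f$. Let $u_{x,r}$ be a value of $t$ at which the minimum is attained. Then
\begin{equation}\label{nest}
\omega(y,\rho)+|u_{y,\rho}-u_{x,r}|\leq C(r/\rho)^{N/s}\,\omega(x,r)\quad\mbox{if }B_\rho(y)\subset B_r(x).
\end{equation}

Suppose that $(u_k,v_k)$ satisfy the first equation of \eqref{PQ} with $P_k\to\infty$, and that $u_k\to f$, $v_k\to g$ as in Theorem \ref{Acomp}. By Theorem \ref{Asub}(iii), $v_k^m|\nabla u_k|^\alpha\to0$ in $L^1_{loc}$. Fatou's lemma then gives
\begin{equation}\label{seg}
g\,\nabla f=0\quad\mbox{a.e.}
\end{equation}

\begin{lemma}\label{liou}
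Let $f,g$ be $p$-subharmonic in $\R^N$ and satisfy \eqref{seg}. Assume that $\omega_f(0,R)$ is bounded for $R\geq1$, that $g\not\equiv0$, and that $0\leq g\leq C(1+|x|)^K$ for some $K>0$. Then $f$ is constant.
\end{lemma}

\begin{proof}
By \eqref{nest} and Theorem \ref{Asub}(i),
\begin{equation}\label{loggr}
\sup_{B_{2^j}}f=O(j)\quad\mbox{as }j\to\infty.
\end{equation}
Suppose $f$ is not constant. Then $f<\sup f$ everywhere, so there is a real $t<\sup f$ for which $\{g>0,\ f<t\}$ has positive measure. Put $\phi=\min\{1,(t-f)_+\}$ and $h=\phi^{p/s}g$. By \eqref{seg}, $g\nabla\phi=0$ and $\nabla g\cdot\nabla\phi=0$ a.e. Hence, for any test function $\zeta\geq0$,
$$
\int|\nabla h|^{p-2}\nabla h\cdot\nabla\zeta=\int|\nabla g|^{p-2}\nabla g\cdot\nabla(\phi^p\zeta)\leq0.
$$
Thus $h$ agrees a.e.\ with a $p$-subharmonic function.

Let $M_j$ be the essential supremum of $h$ on $B_{2^j}$ and let $S_j=\sup_{B_{2^j}}(f-t)$. Both sequences are nondecreasing and eventually positive, and $M_j\leq C2^{jK}$. So, for large $J$, at least half of the indices $j\leq J$ satisfy $0<M_j\leq2^{3K}M_{j-1}$ and $S_j>0$. For such $j$, Theorem \ref{Asub}(i) shows that $\{h>0\}$, and hence $\{f<t\}$, fills a fixed proportion of $B_{2^j}$. Theorem \ref{Asub}(ii), applied to $f-t-S_{j+1}$ in $B_{2^{j+1}}$, gives $S_{j+1}-S_j\geq cS_{j+1}$. Therefore $S_J$ grows exponentially in $J$, contrary to \eqref{loggr}.
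\end{proof}

The next three lemmas use the second equation of \eqref{sys} only through its sign. We call $(u,v)$ {\it admissible} if $u,v\in C^1$, $v>0$ and
$$
\Delta_pu=v^m|\nabla u|^\alpha,\qquad\Delta_pv\geq0.
$$

\begin{lemma}\label{Pi}
Let $0<\theta\leq1$. If $(u,v)$ is admissible in $B_1$, $v\leq\Lambda$ and $\omega(0,1)\leq\Lambda$, then $\Pi(0,r)\leq C$ for all $0<r\leq1$.
\end{lemma}

\begin{proof}
We have $\Pi(0,r)\leq Cr^{-N/s}$ by \eqref{nest}, and $\Pi(0,r)\to0$ as $r\to0$. If the lemma fails, there is a sequence of pairs and radii $r_k$ such that $P_k:=\Pi(0,r_k)\geq\frac12\sup_r\Pi(0,r)$ and $P_k\to\infty$. Then $r_k\to0$. Rescale with $r=r_k$, $\lambda=U(0,r_k)$ and $\mu=V(0,r_k)$. The new pairs $(u_k,v_k)$ satisfy the first equation of \eqref{PQ} with $P=P_k$, and
$$
\omega_k(0,1)=V_k(0,1)=1,\qquad R^{1-\theta}\omega_k(0,R)^\theta V_k(0,R)^m\leq2\quad\mbox{for }1\leq R\leq1/r_k.
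$$
Since $V_k(0,R)\geq1$ and $\theta\leq1$, we get $\omega_k(0,R)\leq C$. Since $\omega_k(0,R)\geq cR^{-N/s}$, we get $V_k(0,R)\leq CR^{N/(ms)}$. By Theorem \ref{Acomp} we may assume $u_k\to f$ and $v_k\to g$ in $\R^N$. Here $\omega_f(0,1)=1$, and $g\not\equiv0$ by Theorem \ref{Asub}(i). In view of \eqref{seg}, this contradicts Lemma \ref{liou}.
\end{proof}

\begin{lemma}\label{cone}
Let $\theta>0$, $\Lambda>0$ and $0<\eta<1$. Let $(u,v)$ be admissible in $B_R(x_0)$, with $\Pi(x_0,r)\leq\Lambda$ for all $r\leq R$. Assume that $u\geq u(x_0)-\lambda|x-x_0|$ in $B_R(x_0)$ for some $\lambda>0$. Then
$$
\big|\{x\in B_r(x_0):|u(x)-u(x_0)|>C\lambda r\}\big|\leq\eta|B_r|\quad\mbox{for all }r\leq R/8,
$$
where $C$ does not depend on $\lambda$ or $R$.
\end{lemma}

\begin{proof}
We may assume $\eta\leq2^{-N-2}$. The first step is a weak Harnack estimate that uses the equation only where the gradient is bounded, an idea found in \cite{Sa}.

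\medskip
\noindent{\it Step 1: There are $\kappa,L>0$ such that $|\{Y>L\}\cap B_{1/8}|\leq\eta|B_{1/8}|$ whenever $Y\in C^1(B_1)$, $Y\geq0$, $Y(0)=1$ and $\Delta_pY\leq\kappa|\nabla Y|^\alpha$.}

Let $M>6$ and $\kappa=(2M)^{-\alpha}$. Consider the Lipschitz function
$$
W(x)=\min_{|h|\leq1/2}\big(Y(x+h)+M|h|\big),\qquad|x|\leq1/3.
$$
The choice $h=-x$ gives $W<M/2$, so every minimizer has $|h|<1/2$. It follows that $|\nabla Y(x+h)|\leq M$, with equality if $h\neq0$. Where $W$ is differentiable, $\nabla W(x)=\nabla Y(x+h)$. Hence $|\nabla W|=M$ a.e.\ in $\{W<Y\}$.

Define $W_n$ in the same way, with $h$ restricted to the first $n$ terms of a dense sequence. Then $W_n\to W$ uniformly. By compactness, for large $n$ every minimizer in the definition of $W_n(x)$ has $|\nabla Y(x+h)|<2M$. So $W_n$ is locally the minimum of finitely many functions whose $p$-Laplacian is at most $1$, and thus $\Delta_pW_n\leq1$ in $B_{1/3}$. We apply Theorem \ref{Ahar}(ii), test with $\zeta^p(1+W_n)^{1-p}$ for a cut-off function $\zeta$, and let $n\to\infty$. This gives
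$$
\int_{B_{1/8}}\big(W^s+|\nabla\log(1+W)|^p\big)\leq C_0(N,p).
$$
Consequently
$$
|\{Y>L\}\cap B_{1/8}|\leq C_0L^{-s}+C_0(1+L)^pM^{-p}.
$$
It remains to choose first $L$ and then $M$ large.

\medskip
\noindent{\it Step 2: Conclusion.}

We claim that for each $r\leq R$ there is $t_r\in\R$ with $|u-t_r|\leq C\lambda r$ in $B_{r/8}(x_0)$, outside a set of measure at most $\eta|B_{r/8}|$. If $r\lambda^\theta V(x_0,r)^m\leq\kappa$, take $t_r=u(x_0)$ and apply Step 1 to
$$
Y(y)=1+\frac{u(x_0+ry)-u(x_0)}{\lambda r}.
$$
Otherwise $U(x_0,r)\leq(\Lambda/\kappa)^{1/\theta}\lambda$, and Chebyshev's inequality gives the claim with $t_r=u_{x_0,r}$.

The exceptional sets for $r$ and $r/2$ do not cover $B_{r/16}(x_0)$, so $|t_r-t_{r/2}|\leq C\lambda r$. Since $t_r\to u(x_0)$ as $r\to0$, summation gives $|t_r-u(x_0)|\leq C\lambda r$.
\end{proof}

\begin{lemma}\label{lip}
Let $\alpha\leq p$ and let $(u,v)$ be admissible in $B_2$. If
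$$
\omega(0,2)\leq\Lambda\quad\mbox{and}\quad\sup_{B_2}v\leq\Lambda\big(1+\inf_{B_2}v\big),
$$
then $|\nabla u(0)|\leq C$.
\end{lemma}

\begin{proof}
Let $\mu=\inf_{B_2}v$. Either $v\leq2\Lambda$, or $1<\mu\leq v\leq2\Lambda\mu$.

\medskip
\noindent{\bf Case 1:} $v\leq2\Lambda$.

By Theorem \ref{Asub}(i), after adding a constant to $u$ we have $\int_{B_2}|u|^s\leq C$ and $u\leq-1$ in $\overline B_1$. By Theorem \ref{Areg} it is enough to bound $|u|$ in $B_{1/2}$. For $\theta\leq0$ this is Theorem \ref{Ahar}(i).

Let $\theta>0$. Lemma \ref{Pi} gives $\Pi(x,r)\leq C$ for $|x|\leq1$ and $r\leq1$. Let $x_0$ maximize $(1-|x|)^{N/s}|u(x)|$ in $\overline B_1$, and put $d=1-|x_0|$, $Z=|u(x_0)|$. In $B_{d/2}(x_0)$ we have
$$
u(x)\geq-Z\Big(1-\frac{|x-x_0|}d\Big)^{-N/s}\geq u(x_0)-\frac{CZ}d|x-x_0|.
$$
By Lemma \ref{cone}, $|u|\geq Z/2$ on half of $B_{cd}(x_0)$. Hence $Z^sd^N\leq C$, which gives the required bound.

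\medskip
\noindent{\bf Case 2:} $1<\mu\leq v\leq2\Lambda\mu$ and $\theta>0$.

The pair $\widetilde u=\mu^{m/\theta}u$, $\widetilde v=v/\mu$ is admissible and $1\leq\widetilde v\leq2\Lambda$. On the annulus $\frac12\leq r=|x|<\frac32$ define $\Phi$ by
$$
\Phi(\tfrac12)=0,\qquad\Phi'(r)=L(\tfrac32-r)^{-1/\theta}.
$$
For $L$ large,
$$
\Delta_p\Phi=(\Phi')^s\Big(\frac s{\theta(\frac32-r)}+\frac{N-1}r\Big)<(\Phi')^\alpha.
$$
Also $\Phi\to\infty$ as $r\to\frac32$, because $\theta\leq1$. Near an interior maximum point of $\widetilde u-\Phi$ we would have $\Delta_p\widetilde u\geq|\nabla\widetilde u|^\alpha>\Delta_p\Phi$. By the weak comparison principle, the maximum is therefore attained on $|x|=\frac12$. Thus
$$
\sup_{B_1}\widetilde u\leq\sup_{B_{1/2}}\widetilde u+\Phi(1),
$$
and Theorem \ref{Asub}(ii) yields $\omega_{\widetilde u}(0,\frac12)\leq C$. After a dilation, Case 1 gives $|\nabla u(0)|\leq|\nabla\widetilde u(0)|\leq C$.

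\medskip
\noindent{\bf Case 3:} $1<\mu\leq v\leq2\Lambda\mu$ and $\theta\leq0$.

Put $K=1+N/s$ and let $x_0$ maximize $(1-|x|)^K|\nabla u(x)|$ in $\overline B_1$. We may assume that the maximum is positive. Rescale at $x_0$ with $r=(1-|x_0|)/2$, $\lambda=|\nabla u(x_0)|$ and the above $\mu$. With $\ell=2^{K\theta-1}P$ we obtain, in $B_1$,
$$
|\nabla\widetilde u(0)|=1,\qquad|\nabla\widetilde u|\leq2^K,\qquad2\ell|\nabla\widetilde u|^s\leq\Delta_p\widetilde u\leq C\ell.
$$
Theorem \ref{Areg}, used at the scale $1/(1+\ell)$, gives
\begin{equation}\label{flat}
|\nabla\widetilde u-\nabla\widetilde u(0)|\leq\tfrac12\quad\mbox{in }B_{c/(1+\ell)}.
\end{equation}
We test with $\zeta=e^{-\ell|y|}-e^{-\ell}$. Since $|\nabla\zeta|=\ell(\zeta+e^{-\ell})$, we find
$$
\int_{B_1}|\nabla\widetilde u|^s\zeta\leq Ce^{-\ell}.
$$
For large $\ell$ the left-hand side is at least $c\ell^{-N}$, by \eqref{flat}. Hence $\ell\leq C$. Now \eqref{flat} gives $\omega_{\widetilde u}(0,1)\geq c$, that is, $r\lambda\leq C\omega(x_0,r)\leq Cr^{-N/s}$. So $r^K\lambda\leq C$, as required.
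\end{proof}

\begin{lemma}\label{points}
Let $f$ be $p$-subharmonic in an open set $D$. Then $U_f(y,r)$ stays bounded as $r\to0$ for a.e.\ $y\in D$. The same holds at every $y\in D$ that lies on the boundary of a ball in which $f$ is constant.
\end{lemma}

\begin{proof}
By Theorem \ref{Asub}(ii), applied to $f-\sup_{B_{2r}(y)}f$, it is enough to show that
\begin{equation}\label{onesided}
f(y)>-\infty\quad\mbox{and}\quad\sup_{B_r(y)}f\leq f(y)+O(r).
\end{equation}
The functions $f_j=\max\{f,-j\}$ belong to $W^{1,p}_{loc}$. Hence $\fint_{B_r(y)}|f_j-f_j(y)|=O(r)$ for a.e.\ $y$ and every $j$. Taking $j>-f(y)$ and using Theorem \ref{Asub}(i), we obtain \eqref{onesided} almost everywhere.

Now let $f=t$ in $B_\rho(z)$ and $|y-z|=\rho$. Passing to a smaller tangent ball, we may assume $\overline{B_{2\rho}(z)}\subset D$. Compare $f$ with radial $p$-harmonic functions in $\rho'<|x-z|<2\rho$ and let $\rho'\nearrow\rho$. This shows that $f\leq t+L(|x-z|-\rho)_+$ in $B_{2\rho}(z)$ for some $L$. Since $f(y)\geq t$ by upper semicontinuity, \eqref{onesided} follows.
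\end{proof}

We can now prove the Harnack inequality for $v$.

\begin{lemma}\label{harnack}
Let $\alpha\leq p$ and $\tau>0$. Every solution of \eqref{sys} satisfies
$$
V(x,r)\leq C\Big(\inf_{B_r(x)}v+\big(r^pU(x,8r)^q\big)^{1/\tau}\Big)\quad\mbox{whenever }\overline{B_{8r}(x)}\subset\Omega.
$$
\end{lemma}

\begin{proof}
Fix $H\geq2$ such that $\sup_{B_1}h\leq\frac H2\inf_{B_1}h$ for all nonnegative $p$-harmonic functions $h$ in $B_2$. If the lemma fails, then for each $k$ there are a solution and a ball with
\begin{equation}\label{bad}
V(x,r)>H\inf_{B_r(x)}v+k\big(r^pU(x,8r)^q\big)^{1/\tau}.
\end{equation}
Consider all balls $B_{r'}(x')$ which satisfy \eqref{bad} and $B_{8r'}(x')\subset B_{8r}(x)$. Their radii have a positive infimum, since $v$ is positive and continuous. We replace $B_r(x)$ by one of them whose radius is less than twice this infimum. Note that $U(x,8r)>0$, for otherwise $v$ is $p$-harmonic in $B_{8r}(x)$.

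Rescale with $\lambda=U(x,8r)$ and $\mu=V(x,r)$. We obtain solutions $(u_k,v_k)$ of \eqref{PQ} in $B_8$ such that
\begin{equation}\label{norm}
Q_k\leq k^{-\tau},\qquad U_k(0,8)=1,\qquad\sup_{B_1}v_k=1,\qquad\inf_{B_1}v_k<1/H.
\end{equation}
By the choice of the ball,
\begin{equation}\label{small}
V_k(y,\rho)\leq H\inf_{B_\rho(y)}v_k+\big(\rho^pU_k(y,8\rho)^q\big)^{1/\tau}\quad\mbox{for }|y|\leq4,\ \rho\leq\tfrac12.
\end{equation}
Along a chain of balls of radius $\frac12$, this gives $v_k\leq C$ in $B_4$. So we may assume $u_k\to f$ and $v_k\to g$ in $B_4$, as in Theorem \ref{Acomp}. By Theorem \ref{Asub}(i), $\int_{B_2}g>0$.

Suppose that $\nabla u_k$ is locally bounded, uniformly in $k$, in some open subset of $B_4$. Since $Q_k\to0$, Theorem \ref{Areg} shows that $v_k\to g$ in $C^1_{loc}$ there and that $g$ is $p$-harmonic there. By \eqref{norm} and the choice of $H$, such a set cannot contain $B_2$. Lemma \ref{lip}, applied to the admissible pairs $(u_k,P_k^{1/m}v_k)$, therefore forces $P_k\to\infty$. Hence \eqref{seg} holds.

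Consider the open set
$$
\mathcal O=\Big\{y\in B_4:\ \liminf_{k\to\infty}\inf_{B_\rho(y)}v_k>0\ \mbox{ for some }\rho>0\Big\}.
$$
Near each point of $\mathcal O$ the ratio $\sup v_k/\inf v_k$ is bounded. By Lemma \ref{lip} and a dilation, $\nabla u_k$ is locally bounded in $\mathcal O$. Thus $g$ is positive and $p$-harmonic in $\mathcal O$, and $B_2\not\subset\mathcal O$. On the other hand, \eqref{small} gives
\begin{equation}\label{outside}
\sup_{B_\rho(y)}g\leq\big(\rho^pU_f(y,8\rho)^q\big)^{1/\tau}\quad\mbox{for }y\in B_4\setminus\mathcal O\mbox{ and small }\rho.
\end{equation}
By Lemma \ref{points}, $g=0$ a.e.\ in $B_4\setminus\mathcal O$. So $\mathcal O$ meets $B_2$.

It follows that there are a ball $B\subset\mathcal O$ and a point $y\in\partial B\cap(B_2\setminus\mathcal O)$. By \eqref{seg}, $f$ is constant in $B$. Lemma \ref{points} and \eqref{outside} now give $g(x)=O(|x-y|^{p/\tau})$ as $x\to y$. Since $p/\tau>1$, this contradicts Hopf's lemma for the positive $p$-harmonic function $g$ in $B$.
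\end{proof}

The following lemma holds for every $\alpha\geq0$. It depends on the strict positivity of $v$.

\begin{lemma}\label{core}
Let $\tau>0$ and $L>0$. There is no sequence of solutions $(u_k,v_k)$ of \eqref{PQ} in $B_2$ with $v_k>0$, $Q_k=1$, $P_k\to\infty$ and
$$
\omega_k(0,1)=1,\qquad\omega_k(0,2)\leq L,\qquad\sup_{B_2}v_k\leq P_k^L\big(1+\inf_{B_2}v_k\big).
$$
\end{lemma}

\begin{proof}
Assume there is such a sequence. We may suppose $u_k\to f$ as in Theorem \ref{Acomp}. Since $\omega_f(0,1)=1$, the set $S=\{x\in B_1:|\nabla f|>c_0\}$ has positive measure for some $c_0>0$. Put
$$
\eps_k=P_k^{-1/(2m)},\qquad E_k=\{x\in B_1:\ |\nabla u_k|\leq c_0\ \mbox{ or }\ v_k>\eps_k\}.
$$
We have $\nabla u_k\to\nabla f$ a.e., and $\int_{B_1}v_k^m|\nabla u_k|^\alpha\leq C/P_k$ by Theorem \ref{Asub}(iii). Hence $|E_k\cap S|\to0$. In particular, for large $k$ we have $\inf_{B_2}v_k\leq1$ and so $v_k\leq2\eps_k^{-2mL}$.

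Fix $K\geq2p(2mL+1)/\tau$. Let $\eta>0$ be small, depending on $K$ and $c_0$ but not on $k$. Take a small ball $B_{2\rho}(z)\subset B_1$ centered at a density point of $S$. For large $k$, the weak type inequality for the maximal function provides $x_k\in B_\rho(z)$ such that
\begin{equation}\label{dens}
|E_k\cap B_r(x_k)|\leq\eta|B_r|\quad\mbox{for all }0<r\leq\rho.
\end{equation}
Write $V(r)=V_k(x_k,r)$. By \eqref{dens} and Theorem \ref{Asub}(i),
$$
(V(r/2)-\eps_k)_+\leq C\eta\,(V(r)-\eps_k)_+\leq2^{-K}(V(r)-\eps_k)_+\quad\mbox{for }r\leq\rho.
$$
Hence $V(r)\leq\eps_k+2(2r/\rho)^K\eps_k^{-2mL}$. At $r_k=\eps_k^{\tau/(2p)}$ this gives $V(r_k)=O(\eps_k)$. So, for large $k$, the inequality
\begin{equation}\label{dead}
V(r)^\tau\leq\eta r^p
\end{equation}
holds at $r=r_k\leq\rho$.

Suppose that \eqref{dead} holds for some $r\leq\rho$. In $B_r(x_k)\setminus E_k$ we then have
$$
v_k^s=v_k^\tau v_k^\beta\leq\eta r^pc_0^{-q}\Delta_pv_k.
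$$
By \eqref{dens} and Theorem \ref{Asub}(i) and (iii),
$$
V(r/4)^s\leq C\fint_{B_{r/2}(x_k)}v_k^s\leq C\eta(1+c_0^{-q})V(r)^s.
$$
For small $\eta$ we get $V(r/4)\leq4^{-p/\tau}V(r)$, so \eqref{dead} holds at $r/4$. By induction $v_k(x_k)=0$, a contradiction.
\end{proof}

To apply Lemma \ref{core} we select balls in the following way. Let $\tau>0$, $\delta<0$ and $\gamma>0$, and suppose that $\overline{B_{50R}(x_0)}\subset\Omega$ and $U(x_0,R)>0$. Start from $(x,r)=(x_0,R)$. Whenever some $(y,\rho)$ satisfies
$$
|y-x|\leq16r,\qquad\rho\leq r/2,\qquad\rho^\gamma U(y,\rho)>r^\gamma U(x,r),
$$
replace $(x,r)$ by $(y,\rho)$. All these balls lie in $B_{50R}(x_0)$, where $\nabla u$ is bounded, so the process stops. At the last ball we rescale with $\lambda=U(x,r)$ and $\mu=(r^p\lambda^q)^{1/\tau}$. Then
\begin{equation}\label{sel1}
r^\gamma\lambda\geq R^\gamma U(x_0,R),\qquad Q=1,\qquad P=(r^a\lambda)^{|\delta|/\tau},
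\end{equation}
and the rescaled solution satisfies
\begin{equation}\label{sel2}
\omega(0,1)=1,\qquad U(y,\rho)\leq\rho^{-\gamma}\ \mbox{ for }|y|\leq16,\ \rho\leq\tfrac12,\qquad\omega(0,16)\leq C.
\end{equation}
The last bound follows from the previous one, \eqref{nest} and a covering by overlapping balls.

\medskip
\noindent{\bf Proof of Theorem \ref{thm1} completed.}

\medskip
\noindent{\bf Case 1:} $\alpha\leq p$.

We claim that
\begin{equation}\label{morrey}
U(x_0,R)\leq CR^{-a}\quad\mbox{whenever }\overline{B_{50R}(x_0)}\subset\Omega.
\end{equation}
Otherwise, the selection above with $\gamma=a$ produces solutions of \eqref{PQ} which satisfy \eqref{sel2}, $Q_k=1$ and $P_k\to\infty$. Lemma \ref{harnack}, applied to $B_{2r}(x)$ before rescaling, gives $\sup_{B_2}v_k\leq C(1+\inf_{B_2}v_k)$. This contradicts Lemma \ref{core}.

Given $x\in\Omega$, use the natural scaling at $x$ with $r={\rm dist}(x,\partial\Omega)/1000$. By \eqref{morrey}, the rescaled solution has $\omega(0,16)\leq C$. By Lemma \ref{harnack}, it satisfies the hypotheses of Lemma \ref{lip}. Hence $r^a|\nabla u(x)|\leq C$, which is \eqref{est}.

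\medskip
\noindent{\bf Case 2:} $\alpha>p$ and $a>1$.

Fix $\gamma\in(1,a)$. We first show that every solution with $|\nabla u|\leq2$ satisfies
\begin{equation}\label{two}
V(x,R)\leq C\Big(\inf_{B_R(x)}v+R^{p/\tau}\Big),\qquad U(x,R)\leq CR^{-\gamma},
\end{equation}
the first bound if $B_{2R}(x)\subset\Omega$ and the second if $\overline{B_{50R}(x)}\subset\Omega$. The first is Theorem \ref{Ahar}(iii) for $v+R^{p/\tau}$. If the second fails, the selection above gives balls with $r_k^\gamma\lambda_k\to\infty$ and $\lambda_k\leq2$. Then $r_k\to\infty$, and for large $k$ we have $\lambda_k\geq r_k^{-\gamma}$ and $P_k\geq r_k^{(a-\gamma)|\delta|/\tau}$ by \eqref{sel1}. By the first bound, the rescaled solutions satisfy
$$
\sup_{B_2}v_k\leq C\Big(\inf_{B_2}v_k+\lambda_k^{-q/\tau}\Big)\leq P_k^L\Big(1+\inf_{B_2}v_k\Big)
$$
for a fixed $L$. This contradicts Lemma \ref{core}.

Suppose now that \eqref{est} fails. Then there are solutions in balls $B_{2d_k}(z_k)$ with $d_k^a|\nabla u(z_k)|\to\infty$. Let $x_k$ maximize $(d_k-|x-z_k|)^a|\nabla u(x)|$ in $\overline{B_{d_k}(z_k)}$. The natural scaling at $x_k$ with $r=|\nabla u(x_k)|^{-1/a}$ yields solutions $(u_k,v_k)$ of \eqref{sys} such that
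$$
u_k(0)=0,\qquad|\nabla u_k(0)|=1,\qquad|\nabla u_k(y)|\leq(1-|y|/T_k)^{-a}\ \mbox{ in }B_{T_k},\qquad T_k\to\infty.
$$

Assume first that $v_k(0)\to\infty$ along a subsequence. By \eqref{two} and Theorem \ref{Areg}, the functions $v_k/v_k(0)$ are uniformly Lipschitz in $B_1$. Rescale again with $\lambda=1$, $\mu=v_k(0)$ and $r=\mu^{-m}$. By Theorem \ref{Areg} we obtain in the limit a function $w$ with
$$
\Delta_pw=|\nabla w|^\alpha,\qquad|\nabla w|\leq1=|\nabla w(0)|.
$$
Let $e=\nabla w(0)$. Near the origin $w$ is smooth, and $\partial_ew$ solves a linear elliptic equation without zero order term. By the strong maximum principle $\nabla w\equiv e$ there. This is incompatible with the equation.

So $v_k(0)$ is bounded. A subsequence converges in $C^1_{loc}(\R^N)$ to a pair $(u,v)$ with $v\geq0$ and $|\nabla u|\leq1=|\nabla u(0)|$. This pair satisfies the first equation of \eqref{sys}, and \eqref{two} on all balls. By \eqref{nest} and $\gamma>1$, $u_{x,R}$ has a limit as $R\to\infty$, which does not depend on $x$. Subtracting it from $u$, we have
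\begin{equation}\label{decay}
\Big(\fint_{B_R(x)}|u|^s\Big)^{1/s}\leq CR^{1-\gamma}\quad\mbox{for all }x\in\R^N,\ R>0.
\end{equation}
Hence the Lipschitz function $u$ is bounded, and $u\leq0$ by Theorem \ref{Asub}(i).

Let $u(y_j)\to\inf u$. We claim that $u(y_j+\cdot)\to\inf u$ locally uniformly along a subsequence. If $v(y_j)$ is bounded along a subsequence, then $0\leq\Delta_pu\leq C_R|\nabla u|^s$ in $B_R(y_j)$, and we apply Theorem \ref{Ahar}(iii) to $u-\inf u$. Otherwise $v(y_j+\cdot)\to\infty$ locally uniformly by \eqref{two}, and Theorem \ref{Asub}(iii) gives $\nabla u(y_j+\cdot)\to0$ in $L^\alpha_{loc}$. This proves the claim. Now \eqref{decay} gives $|\inf u|\leq CR^{1-\gamma}$ for every $R$. So $u\equiv0$, which contradicts $|\nabla u(0)|=1$. \hfill\qed

\section{Proof of Theorem \ref{thm2}}

Assume first that $\delta\geq0$. Then $\theta<0$ and $\beta+mq/|\theta|\leq s$. Radial solutions are known to exist if $\beta\leq m$ \cite{GGS,D25}. The following argument, based on the integral equations of \cite{GGS}, does not need this restriction. With $\gamma=(N-1)|\theta|/s$, set
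\begin{align*}
\mathcal W[v](r)&=\Big(\frac{|\theta|}s\int_0^r(t/r)^\gamma v^m\,dt\Big)^{1/|\theta|},\\
\mathcal T[v](r)&=1+\int_0^r\Big(\int_0^\rho(t/\rho)^{N-1}v^\beta\,\mathcal W[v]^q\,dt\Big)^{1/s}d\rho.
\end{align*}
Both maps preserve order. If $\ell\geq\max\{1,1/m,1/s\}$, then $\mathcal W[e^{\ell r}]\leq e^{m\ell r/|\theta|}$ and $\mathcal T[e^{\ell r}]\leq e^{\ell r}$. So the iterates $\mathcal T^n[1]$ increase to a fixed point $v\leq e^{\ell r}$ on $[0,\infty)$. Together with $u(r)=1+\int_0^r\mathcal W[v]$, it gives a non-constant global positive solution.

Conversely, let $\delta<0$ and let $(u,v)$ be a global positive solution. It is enough to show that $u$ is constant, since $v$ is then a positive $p$-harmonic function in $\R^N$ and hence constant. If $\alpha\leq p$ or $a>1$, we apply Theorem \ref{thm1} in large balls. It remains to consider
$$
q\leq p<\alpha,\qquad0<a\leq1.
$$
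Here $\theta>1$, so $b<0$, and \eqref{rel} gives $aq<p$. We proceed in four steps.

\medskip
\noindent{\it Step 1: If a global solution of \eqref{PQ} with $Q=1$ satisfies $U(y,\rho)\leq\Lambda\rho^{-a}$ for $|y|\leq16$ and $\rho\leq\frac12$, then $\sup_{B_2}v\leq C(1+\inf_{B_2}v)$, with $C$ independent of $P$.}

By Theorem \ref{Ahar}(iii), applied to $1+v$, it is enough to prove that
\begin{equation}\label{Lq}
\fint_{B_\rho(y)}|\nabla u|^q\leq C\rho^{-aq}\quad\mbox{for }|y|\leq4,\ \rho\leq c.
\end{equation}
If $a<1$, summing \eqref{nest} over dyadic radii shows that the oscillation of $u$ in $B_{2\rho}(y)$ is at most $C\rho^{1-a}$. Caccioppoli's inequality gives $\fint_{B_\rho(y)}|\nabla u|^p\leq C\rho^{-ap}$, and \eqref{Lq} follows.

If $a=1$, then $q<p$, and $\omega\leq\Lambda$ on all small balls in $B_{16}$. The function $z=1+\sup_{B_{2\rho}(y)}u-u$ is positive and $p$-superharmonic in $B_{2\rho}(y)$. Testing with $\zeta^pz^{1-p}$ gives
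$$
\fint_{B_\rho(y)}|\nabla\log z|^p\leq C\rho^{-p}.
$$
By Theorems \ref{Asub}(i) and \ref{AJS}, $\fint_{B_\rho(y)}z^t\leq C_t$ for every $t>0$. H\"older's inequality now gives \eqref{Lq}.

\medskip
\noindent{\it Step 2: $U(x,r)\leq Cr^{-a}$ for all $x\in\R^N$ and $r>0$.}

Otherwise, the selection \eqref{sel1}--\eqref{sel2} with $\gamma=a$ gives a sequence with $Q_k=1$ and $P_k\to\infty$ to which Step 1 applies. This contradicts Lemma \ref{core}.

\medskip
\noindent{\it Step 3: $\Pi(x,r)\leq C$ for all $x\in\R^N$ and $r>0$.}

Both $\Pi$ and the bound of Step 2 are invariant under the natural scaling, so we may take $x=0$ and $r=1$. Let $\mu=\inf_{B_2}v$. Steps 1 and 2 give $U(0,1)\leq C$ and $V(0,1)\leq C(1+\mu)$. Test $\Delta_pu\geq\mu^m|\nabla u|^\alpha$ with $\zeta^{\alpha/\theta}$, where $\zeta$ is a cut-off function in $B_2$ equal to $1$ in $B_1$. We find
$$
\mu^m\int|\nabla u|^\alpha\zeta^{\alpha/\theta}\leq C\int|\nabla u|^s\zeta^{s/\theta}\leq C\Big(\int|\nabla u|^\alpha\zeta^{\alpha/\theta}\Big)^{s/\alpha}.
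$$
By Poincar\'e's inequality, $\mu^mU(0,1)^\theta\leq C$. Hence $\Pi(0,1)\leq C$.

\medskip
\noindent{\it Step 4: Conclusion of the proof.}

Subtracting a constant, we may assume $\inf u=0$. For $\eps>0$ let $x_\eps$ minimize $u(x)+\eps\log(1+|x|)$. Then $u(x_\eps)\to0$ as $\eps\to0$, and
$$
u(x)\geq u(x_\eps)-\lambda|x-x_\eps|\quad\mbox{in }\R^N,\qquad\mbox{where }\lambda=\frac\eps{1+|x_\eps|}.
$$
Let $S(r)=\sup_{B_r(x_\eps)}(u-u(x_\eps))$. By Step 3 we may apply Lemma \ref{cone}, with a small fixed $\eta$. Together with Theorem \ref{Asub}(i), it gives
$$
S(r/2)\leq C\lambda r+\tfrac14S(r)\quad\mbox{for all }r>0.
$$
The number $\Sigma=\sup_{r>0}S(r)/r$ is finite, by Step 2, \eqref{nest}, Theorem \ref{Asub}(i) and $u\in C^1$. Thus $\Sigma\leq2C\lambda+\Sigma/2$, so $\Sigma\leq4C\lambda$. It follows that
$$
0\leq u(x)\leq u(x_\eps)+C\eps(1+|x|).
$$
Letting $\eps\to0$, we conclude that $u$ is constant. \hfill\qed

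\section{Proof of Theorem \ref{thm3}}

Part (i) rests on the fact that $\nabla u$ must be very large near an almost maximum of $v$.

\begin{lemma}\label{fast}
Let $\alpha=0$ and $K>0$. There exist $\eps\in(0,1)$ and $c,R_0>0$ with the following property. If $(u,v)$ solves \eqref{sys} in $B_R$, where $R\geq R_0$, and if $v(0)=1$ and $v\leq1+\eps$, then
$$
\sup_{B_{R/2}}|\nabla u|\geq cR^K.
$$
\end{lemma}

\begin{proof}
Let $r\leq R/2$ and $\Gamma(r)=\sup_{B_r}|\nabla u|$. By Theorem \ref{Asub}(ii) and (iii),
$$
|\{v<\tfrac12\}\cap B_r|\leq C\eps^s|B_r|,\qquad\fint_{B_r}v^\beta|\nabla u|^q\leq Cr^{-p}.
$$
Hence
\begin{equation}\label{rare}
|\{|\nabla u|>1\}\cap B_r|\leq C(\eps^s+r^{-p})|B_r|.
\end{equation}
For small $\eps$, testing $\Delta_pu=v^m$ with $(r-|x|)_+$ gives $\Gamma(r)^s\geq cr$. So the function $\widetilde u(y)=u(ry)/(r\Gamma(r))$ satisfies $|\nabla\widetilde u|\leq1$ and $0\leq\Delta_p\widetilde u\leq C$ in $B_1$.

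Suppose that $|\nabla\widetilde u|>2^{-K}$ at some point of $B_{1/2}$. By Theorem \ref{Areg}, $|\nabla\widetilde u|>2^{-K-1}$ in a ball of radius $c(K)$. This contradicts \eqref{rare} if $\eps$ is small and $r\geq r_0(K)$. Therefore $\Gamma(r/2)\leq2^{-K}\Gamma(r)$ for $r_0\leq r\leq R/2$. Since $\Gamma(r_0/2)\geq c$, iteration proves the lemma.
\end{proof}

\noindent{\bf Proof of (i).} Let $\alpha=0$, so that $b>0$, and suppose that $(u,v)$ is a global positive solution. By the natural scaling we may assume $v(0)=1$. Let $K$ be chosen below and take $\eps$ from Lemma \ref{fast}. Write $V(r)=V(0,r)\geq1$ and $\sigma(r)=rV(r)^{-1/(2b)}$.

There are arbitrarily large $r$ with
\begin{equation}\label{borel}
V(r+\sigma(r))\leq(1+\eps)V(r).
\end{equation}
Indeed, otherwise we start from a large $r_0$ and put $r_{j+1}=r_j+\sigma(r_j)$. Then $V(r_j)\geq(1+\eps)^j$, so $\prod_j r_{j+1}/r_j$ converges. Thus $r_j$ is bounded while $V(r_j)\to\infty$, which is impossible.

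Take $r\geq1$ as in \eqref{borel} and write $V=V(r)$, $\sigma=\sigma(r)$ and $R=rV^{1/(2b)}$. In $B_{r+\sigma}$ we have $u>0$ and $0\leq\Delta_pu\leq(2V)^m$. By Theorem \ref{Ahar}(iii), the function $u+(r^pV^m)^{1/s}$ satisfies Harnack's inequality on every ball whose double lies in $B_{r+\sigma}$. A chain of at most $C(1+\log(r/\sigma))$ such balls gives
$$
u\leq C(r/\sigma)^C\big(u(0)+(r^pV^m)^{1/s}\big)\quad\mbox{in }B_{r+3\sigma/4}.
$$
The numbers $r$, $V^{1/(2b)}$, $\sigma$ and $1/\sigma$ are all at most $R$. By Theorem \ref{Areg} and scaling,
$$
|\nabla u|\leq C(1+u(0))R^{K_0}\quad\mbox{in }B_{r+\sigma/2},
$$
where $K_0$ depends only on $N$ and the exponents. We choose $K=K_0+2|a|+1$.

Let $x_0\in\overline B_r$ satisfy $v(x_0)=V$, and use the natural scaling at $x_0$ with length $V^{-1/b}$. The ball $B_\sigma(x_0)$ becomes $B_R$, and Lemma \ref{fast} applies by \eqref{borel}. It gives
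$$
cR^K\leq C(1+u(0))R^{K_0+2|a|}.
$$
This is false for large $r$, since $R\geq r$.

\medskip
\noindent{\bf Proof of (ii).} We look for functions of $x=x_1$ with $w=u'\geq0$ and $z=-v'>0$. The system becomes
\begin{equation}\label{ode}
(w^s)'=v^mw^\alpha,\qquad(z^s)'=-v^\beta w^q,\qquad v'=-z.
\end{equation}
As in the radial analysis of \cite{GGS}, we use scale invariant variables, namely
\begin{equation}\label{XY}
X=\frac{v^{m+1}w^\theta}{sz},\qquad Y=\frac{v^{\beta+1}w^q}{sz^p}.
\end{equation}
They lead to the planar system
\begin{equation}\label{LV}
\left\{
\begin{aligned}
X_t&=XF,&\quad F&=m+1-\theta X-Y,\\
Y_t&=YG,&\quad G&=\beta+1-qX-pY.
\end{aligned}
\right.
\end{equation}
Precisely, given a positive solution of \eqref{LV}, define $v,w,z,x$ as functions of $t$ by
\begin{equation}\label{back}
v_t=v,\qquad w_t=-Xw,\qquad z_t=Yz,\qquad x_t=-v/z.
\end{equation}
We choose positive initial values of $v,w,z$ for which \eqref{XY} holds. This is possible because the vectors $(m+1,\theta,-1)$ and $(\beta+1,q,-p)$ are independent; otherwise $a=b=0$, contrary to \eqref{rel}. The two sides of each identity in \eqref{XY} have the same logarithmic derivative. So \eqref{XY} holds for all $t$, and \eqref{ode} follows.

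\medskip
\noindent{\it Step 1: Choice of an orbit.}

The region $\mathcal R=\{X>0,\ Y>0,\ F>0>G\}$ is positively invariant, since
$$
F_t=-\theta XF+Y(-G),\qquad(-G)_t=qXF-pY(-G).
$$
System \eqref{LV} has finitely many equilibria. The functions $F$ and $G$ have a common zero only if $b\neq0$, and it is then $(-a/b,1+1/b)$. If $a\leq0$, then $b>0$ by \eqref{rel} and $\tau\leq0$. Define the equilibrium
$$
\xi=(X_*,Y_*)=
\begin{cases}
(0,(\beta+1)/p)&\mbox{if }a>0,\\
(-a/b,\,1+1/b)&\mbox{if }a\leq0.
\end{cases}
$$
There are points $\xi_k\in\mathcal R\cap\{X>X_*\}$ with $\xi_k\to\xi$. If $a>0$, we approach $\xi$ along the direction $(1,0)$ and use $F(\xi)>0=G(\xi)$. If $a\leq0$, we use the direction $(1,-\kappa)$ with $\theta<\kappa<q/p$.

Let $D\subset\{Y>0\}$ be a closed disc centered at $\xi$ which contains no other equilibrium. In $\mathcal R$, $X$ increases and $Y$ decreases. So the orbit of $\xi_k$ leaves $D$, and the exit times tend to infinity. Consider the orbit through a limit of the exit points. It lies in $\overline{\mathcal R}$ and stays in $D$ for $t\leq0$. Being monotone, it tends to $\xi$ as $t\to-\infty$. It does not lie on the invariant half-line $\{X=0,\ Y>0\}$, whose only equilibrium is attracting.

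We have found a non-constant positive solution of \eqref{LV} on a maximal interval $(-\infty,T)$. Along it $X$ is nondecreasing and $Y$ is nonincreasing. Define $v,w,z,x$ by \eqref{back}, and note that
\begin{equation}\label{logs}
\Big(\log\frac vz\Big)_t=1-Y,\qquad\Big(\log\frac{wv}z\Big)_t=1-X-Y.
\end{equation}

\medskip
\noindent{\it Step 2: $x\to+\infty$ as $t\to-\infty$.}

If $Y_*>1$, then $v/z\to\infty$ by \eqref{logs}. Otherwise $\beta=p-1$ and $\xi=(0,1)$. This point is hyperbolic, with eigenvalues $m$ and $-p$. So $Y\to1$ exponentially and $v/z$ has a positive limit. In both cases $x\to+\infty$.

\medskip
\noindent{\it Step 3: The behavior as $t\to T$.}

Suppose $T<\infty$. Then $X\to\infty$, which requires $\theta<0$. The functions $v$ and $z$ have finite positive limits, and $x$ has a finite limit $x_0$. By \eqref{XY}, $w\to0$. For $x\leq x_0$ we let $w=0$ and continue $v$ as an affine function with matching slope. Since $\alpha,q>0$, this solves \eqref{ode} on $\R$ with $v>0$. A primitive $u$ of $w$ is bounded below.

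Suppose $T=\infty$, and let $X_\infty\in(0,\infty]$ and $Y_\infty$ be the limits of $X$ and $Y$. We claim that $Y_\infty<1$. If $X_\infty=\infty$, then $G\to-\infty$ and $Y_\infty=0$. Otherwise $(X_\infty,Y_\infty)$ is an equilibrium different from $\xi$ at which $F=0$. If $Y_\infty>0$, it equals $(-a/b,1+1/b)$. Then $a>0$ by the definition of $\xi$, so $b<0$ and $Y_\infty<1$. This proves the claim. By \eqref{logs}, $v/z\to\infty$ and so $x\to-\infty$. Again \eqref{ode} is solved on $\R$.

Finally, let $T=\infty$ and $\alpha<m+p$, that is, $\theta<m+1$. Either $X_\infty=\infty$, or $\theta X_\infty+Y_\infty=m+1$. In both cases $X_\infty+Y_\infty>1$. By \eqref{logs},
$$
\int_{-\infty}^{x(0)}w\,dx=\int_0^\infty\frac{wv}z\,dt<\infty.
$$
So $u$ is bounded below, and it becomes positive after adding a constant. \hfill\qed

\begin{appendices}
\section{Some results for the $p$-Laplace operator}

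We use $p$-subharmonic functions in the sense of nonlinear potential theory \cite{HKM,Li}. Such a function $f$ is upper semicontinuous and finite a.e., and $f(x)={\rm ess}\limsup_{y\to x}f(y)$ at every point. It obeys the strong maximum principle and the comparison principle with $p$-harmonic functions. The truncations $\max\{f,-j\}$ are weak subsolutions in $W^{1,p}_{loc}$, and $\nabla f$ is defined through them. Conversely, every weak subsolution has a $p$-subharmonic representative. Below, $s=p-1$ and $0<\sigma<1$, and the constants may depend on $\sigma$.

\begin{theorem}\label{Asub}{\rm (See \cite{HKM,KM,Li,Tr})}
Let $f$ be $p$-subharmonic in $B_r$.
\begin{enumerate}
\item[(i)] For every $t>0$, $\ \sup_{B_{\sigma r}}f\leq C_t\big(\fint_{B_r}f_+^t\big)^{1/t}$.
\item[(ii)] If $f\leq0$, then $\big(\fint_{B_{\sigma r}}|f|^s\big)^{1/s}\leq C\inf_{B_{\sigma r}}|f|$.
\item[(iii)] The measure $\Delta_pf$ satisfies $(\Delta_pf)(B_{\sigma r})\leq Cr^{-p}\int_{B_r}|f|^s$.
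\end{enumerate}
\end{theorem}

\begin{theorem}\label{Acomp}{\rm (See \cite{KM,BM,Li})}
Let $f_k$ be $p$-subharmonic in a domain and bounded in $L^s_{loc}$. Then a subsequence converges a.e.\ and in $L^s_{loc}$ to a $p$-subharmonic function $f$, and $\nabla f_k\to\nabla f$ a.e.
\end{theorem}

\begin{theorem}\label{Ahar}{\rm (See \cite{Se,Tr}, \cite[Chapter 3]{MZ}, \cite[Chapter 7]{PS})}
Let $f\in W^{1,p}_{loc}(B_1)$ be continuous.
\begin{enumerate}
\item[(i)] If $|\Delta_pf|\leq\Lambda(1+|\nabla f|^s)$, then $\sup_{B_\sigma}|f|\leq C(1+\|f\|_{L^s(B_1)})$.
\item[(ii)] If $f\geq0$ and $\Delta_pf\leq1$, then $\|f\|_{L^s(B_\sigma)}\leq C(1+\inf_{B_\sigma}f)$.
\item[(iii)] Let $f\geq0$ and $|\Delta_pf|\leq\Lambda|\nabla f|^s+hf^s$, where $h\geq0$. Assume that, for some $\kappa<p$, we have $\int_{B_\rho(x)\cap B_1}h\leq\Lambda\rho^{N-\kappa}$ for all $x\in B_1$ and $\rho\leq1$. Then $\sup_{B_\sigma}f\leq C\inf_{B_\sigma}f$.
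\end{enumerate}
\end{theorem}

\begin{theorem}\label{Areg}{\rm (See \cite{To})}
Let $f\in W^{1,p}_{loc}(B_1)$ satisfy $|f|\leq\Lambda$ and $|\Delta_pf|\leq\Lambda(1+|\nabla f|^p)$. Then $\|f\|_{C^{1,\gamma}(B_\sigma)}\leq C$, where $\gamma\in(0,1)$ and $C$ depend only on $N,p,\Lambda,\sigma$.
\end{theorem}

The last result is the John--Nirenberg inequality, in the form due to John and Str\"omberg that allows $s<1$.

\begin{theorem}\label{AJS}{\rm (See \cite{St})}
If $\omega_f(y,\rho)\leq\Lambda$ for all balls $B_\rho(y)\subset B_{2r}(x)$, then $\fint_{B_r(x)}|f-f_{x,r}|^t\leq C_t\Lambda^t$ for every $t>0$.
\end{theorem}
\end{appendices}

\end{document}
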